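# Logarithmic-differential pullbacks and the Picard group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the logarithmic-differential pullback of an algebraic differential equation is almost internal to the constants, with no restriction on the order or the binding group, over any algebraically closed differential field of characteristic zero. The obstruction to splitting is a quotient of an invariant Picard group. This answers Question 1 of Jin and Moosa in full and gives splitting for all solvable linear binding groups. We also answer their question on the other generalised Schwarzian derivatives.

## 1. Introduction

Let $F$ be an algebraically closed differential field of characteristic zero with constants $C$. Write $C_A$ for the constants of a differential field $A$, and $\ell(h)=h'/h$.

A *function field* is a differential extension $K/F$ that is finitely generated as a field. For a differential extension $N/F$, put $KN=\operatorname{Frac}(K\otimes_FN)$. We call $K$ *internal* if $KN=N(C_{KN})$ for some $N$. We call it *almost internal* if $KN$ is algebraic over $N(C_{KN})$ for some $N$. These are the usual notions for the type of a generator of $K$ over $F$. We apply them to a system of equations through the field generated by its generic solution.

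For $r\in K$, the *pullback* is $K_r=K(u)$, where $u$ is transcendental over $K$ and $u'=ru$. It *splits* if
$$kr=e+\ell(h)\qquad\text{for some } k\geq1,\ e\in F,\ h\in K^\times .$$
For $K=F\langle r\rangle$ these are the definitions of Jin and Moosa [JM]. Their Question 1 asks when the system $x'=f(x)$, $y'=xy$ is almost internal.

### Previous results

* Jin and Moosa [JM, Theorem A] proved that almost internality is equivalent to splitting when $x'=f(x)$ is internal with binding group of dimension other than 3. They constructed nonsplit examples in dimension 3, and answered Question 1 when $F=C$. They also posed the same question for the generalised Schwarzian derivatives of the other transitive group actions on curves.
* Eagles and Jimenez [EJ1] proved a splitting theorem in arbitrary order for *nilpotent* linear binding groups, under a weak orthogonality hypothesis. They expected it to extend to solvable groups and left that case open. They also constructed a nonsplit example with elliptic binding group.
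* In [EJ2] they characterised almost internal rational vector fields when $F=C$. For general $F$, they deduced from work of Jaoui and Moosa that $x'=f(x)$ is almost internal exactly when some element of $F(x)\setminus F$ satisfies a Riccati equation over $F$.
* Jaoui, Jimenez and Pillay [JJP] treated the complementary case of an autonomous base orthogonal to the constants.

### New results

An almost internal $K$ is finite over its largest internal subfield $K_0$. Moreover $K_0=F(X)$, where $X$ is a smooth projective variety over $C$ on which the binding group $G$ of $K_0$ acts (Proposition 2.3). Define
$$P(K)=\operatorname{Pic}(X)^{G(C)}\big/\langle\text{classes of $G$-stable prime divisors}\rangle .$$

**Theorem 1.** *Let $K$ be any almost internal function field.*

(a) *Let $D$ be a divisor on $X$ with $G(C)$-invariant class. There is $r_D\in K_0$, unique modulo $F$, such that $r_D-\ell(t)$ is regular wherever $t$ is a local equation for $D$ on $X_F$.*

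(b) *$K_r$ is almost internal if and only if*
$$kr=e+\ell(h)+r_D$$
*for some $k\ge1$, $e\in F$, $h\in K^\times$ and some $D$ as in (a).*

(c) *The map $D\mapsto r_D$ induces an isomorphism*
$$P(K)\otimes\mathbb Q\;\cong\;\frac{\{r\in K: K_r\text{ is almost internal}\}}{\{r\in K: K_r\text{ splits}\}}.$$

**Corollary 2.** *Let $K$ be almost internal.*

(a) *If $G$ is linear and solvable, then $K_r$ is almost internal if and only if it splits.*

(b) *Suppose $G$ is linear, as it is whenever $K/F$ is purely transcendental. Then $K_r$ is almost internal if and only if $u^k=hw_1/w_2$, where $k\geq 1$, $h\in K^\times$, and $w_1,w_2$ are nonzero solutions, in an extension of $K_r$, of homogeneous linear differential equations over $F$.*

(c) *Suppose $C_K=C$, so that $X$ has a dense orbit $G/H$. If $G$ is linear, the quotient in Theorem 1(c) is*
$$\operatorname{coker}\big(\operatorname{Hom}(G,\mathbb G_m)\to \operatorname{Hom}(H,\mathbb G_m)\big)\otimes\mathbb Q.$$
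*If $G$ is not linear, the quotient is infinite-dimensional.*

In order one the criterion is explicit. Call $z\in K\setminus F$ a *Riccati element* if
$$z'=az^2+bz+c,\qquad a,b,c\in F.\tag{1}$$
Call it *reducible* if $a=0$ or equation (1) has a solution in $F$.

**Theorem 3.** *Let $f,r\in F(x)$ be arbitrary, and give $F(x)$ the derivation with $x'=f$. The system $x'=f(x)$, $y'=r(x)y$ is almost internal if and only if $F(x)$ contains a Riccati element $z$ and*
$$kr=e+\ell(h)+maz$$
*for some integers $k\geq1$ and $m$, some $e\in F$ and some $h\in F(x)^\times$. Any Riccati element may be used. When this identity holds, the pullback splits if and only if $m=0$ or $z$ is reducible.*

The case $r=x$ is Question 1 of [JM]. In the setting of their Theorem A, now including dimension 3, the answer depends on one coefficient.

**Corollary 4.** *If $x'=f(x)$ is internal, then $f=ax^2+bx+c$. The system $x'=f(x)$, $y'=xy$ is then almost internal if and only if $a\in\mathbb Q^\times$. It splits if and only if, in addition, $x'=f(x)$ has a solution in $F$.*

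Theorem 5, stated in Section 5, gives criteria for the four remaining generalised Schwarzians, for every $f$ and $F$. When $F=C$, the rational systems among these also fall under the different criterion of [EJ2].

## 2. Preliminaries

We use Kolchin's Galois theory [K, Chapter VI] and two standard facts:

* A differential field $A$ is linearly disjoint over $C_A$ from the constants of any extension.
* Almost internality passes to subfields, finite extensions and composita.

Fix a differential closure $M$ of $F$, and let $\Sigma$ be its group of differential automorphisms over $F$. Then $C_M=C$, and tuples in $M$ with the same type over $F$ are $\Sigma$-conjugate. In particular $M^\Sigma=F$. Put $\tilde K=KM$. The group $\Sigma$ acts on $\tilde K$, fixing $K$.

In the definitions of internality and almost internality we may take $N=M$. Indeed, either property is witnessed by finitely many differential equations and inequations over $K$, in elements of $N$ and of $KN$. Write the latter as quotients of elements of $K\otimes_FN$, clear denominators, and expand in an $F$-basis of $K$. The result is a quantifier-free condition over $F$ on finitely many elements of $N$. It therefore has a solution in $M$.

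**Lemma 2.1.** *Let $K$ be almost internal, $\Gamma$ a connected algebraic group over $C$, and $\alpha\in\operatorname{Lie}(\Gamma)(K)$. Let $L=K(Y)$, where $Y$ is a generic point of $\Gamma$ over $K$ and $Y'Y^{-1}=\alpha$. Then $L$ is almost internal if and only if this equation has a solution in $\Gamma(\tilde K^{\rm alg})$.*

*Proof.* If $Y_0$ is such a solution, then $Y_0^{-1}Y$ is constant. Constants of $\tilde L^{\rm alg}$ are algebraic over $C_{\tilde L}$, so $\tilde L$ is algebraic over $M(C_{\tilde L})$.

Conversely, suppose $L$ is almost internal. Then $\tilde L/\tilde K$ has a transcendence basis $w$ consisting of constants. Let $\theta$ be a primitive element of $\tilde L/\tilde K(w)$. For a suitable nonzero $d\in\tilde K[w]$, the ring $R=\tilde K[w,1/d,\theta]$ is differential, is finite free over $\tilde K[w,1/d]$, and satisfies $Y\in\Gamma(R)$.

Choose a tuple $w_0$ in $C$ with $d(w_0)\neq0$. Then $R/(w-w_0)$ is a nonzero finite differential $\tilde K$-algebra. Its minimal primes are differential ideals. The quotient by one of them is a finite field extension of $\tilde K$, in which the image of $Y$ solves the equation. ∎

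Put
$$I(K)=K\cap\ell(\tilde K^\times),\qquad S(K)=F+\ell(K^\times)\subseteq I(K).$$
Apply Lemma 2.1 to $\mathbb G_m$ and take norms. For almost internal $K$ this gives
$$K_r\text{ is almost internal}\iff kr\in I(K)\text{ for some }k\geq1.\tag{2}$$

We next use ordinary linear descent. If a group acts on a field $B$ with fixed field $A$, and $V$ is an $A$-vector space, then every stable $B$-subspace of $V\otimes_AB$ is spanned by its intersection with $V$. Applied to ideals, this shows that $\Sigma$-stable closed subsets of an $F$-variety are defined over $F$. Hence so are $\Sigma$-fixed divisors.

**Lemma 2.2.** *Let $K$ be a function field.*

(a) *$\tilde K^\Sigma=K$.*

(b) *Let $F\subseteq K_1\subseteq K$ be a differential subfield. If $\eta\in\tilde K^\times$ and $\sigma\eta/\eta\in\tilde K_1$ for all $\sigma\in\Sigma$, then $\eta\in K^\times\tilde K_1^\times$.*

(c) *The field $K_0=K\cap M(C_{\tilde K})$ satisfies $\tilde K_0=M(C_{\tilde K})$. Thus $K_0$ is the largest internal subfield of $K$, and $K$ is almost internal exactly when $K/K_0$ is finite.*

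*Proof.* We first prove (b) assuming $\tilde K_1^\Sigma=K_1$. The ring $R=K\otimes_{K_1}\tilde K_1$ is a localisation of $K\otimes_FM$. The ideal $\{d\in R:d\eta\in R\}$ is nonzero and $\Sigma$-stable, so it meets $K^\times$. Hence $\eta\in R$. The stable line $\tilde K_1\eta\subseteq R$ then meets $K^\times$, as required.

The assumption holds for $K_1=F$. So a nonzero fixed element of $\tilde K$ has the form $h\mu$ with $h\in K$ and $\mu\in M^\Sigma=F$. This proves (a) for every function field, and therefore proves (b).

For (c), put $N=M(C_{\tilde K})$, so that $N^\Sigma=K_0$. Write $K=F(\mathbf x)$. The ideal of $\mathbf x$ over $N$ is $\Sigma$-stable, hence defined over $K_0$. Thus $K$ and $N$ are linearly disjoint over $K_0$. It follows that $\tilde K$ and $N$ are linearly disjoint over $\tilde K_0$. Since $N\subseteq\tilde K$, we get $N=\tilde K_0$. ∎

The next description is classical in substance, going back to Kolchin, Buium, Nishioka and Umemura. We prove the form we need.

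**Proposition 2.3.** *There are a connected algebraic group $G$ over $C$, a smooth projective $C$-variety $X$ with a faithful $G$-action, and points $\gamma\in G(M)$ and $\xi\in X(K_0)$, each generic over $F$, with the following properties.*

(i) *$K_0=F(\xi)$, the point $\omega=\gamma^{-1}\xi$ is constant, and $C_{\tilde K}=C(\omega)$.*

(ii) *$\gamma'\gamma^{-1}\in\operatorname{Lie}(G)(F)$, and $\sigma\gamma=\gamma\rho(\sigma)$ for a surjective homomorphism $\rho:\Sigma\to G(C)$.*

(iii) *For any differential $F$-embeddings of $K_0$ and $F(\gamma)$ in a common field, the resulting point $\gamma^{-1}\xi$ is constant.*

*Proof.* Work in a saturated differentially closed field $\mathcal U\supseteq\tilde K$ with constants $\mathcal C$. Write $K_0=F(\mathbf x)$ and $\tilde K_0=M(\omega)$, with $\omega$ a finite tuple of constants. Let $Z$ be the locus of $\omega$ over $C$. Let $\theta$ be the birational map over $M$ from the locus of $\mathbf x$ to $Z$ with $\theta(\mathbf x)=\omega$. Let $E\subseteq M$ be the differential field generated over $F$ by the field of definition of $\theta$.

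Let $\tau:E\to\mathcal U$ be a differential $F$-embedding. Choose a realisation $\mathbf x_1$ of $\operatorname{tp}(\mathbf x/F)$ independent from the compositum $E\cdot\tau(E)$. By stationarity, $\theta(\mathbf x_1)$ and $\theta^\tau(\mathbf x_1)$ are both constant. Their joint locus is the graph of $\theta^\tau\theta^{-1}$, which is therefore defined over the constants of $E\cdot\tau(E)$. Hence $E(\mathcal C)=\tau(E)(\mathcal C)$. So $E/F$ is strongly normal.

Since $F$ is algebraically closed, Kolchin's structure theorem gives $E=F(\gamma)$, where $\gamma$ is a generic point of a connected group $G$ over $C$ and $\gamma'\gamma^{-1}\in\operatorname{Lie}(G)(F)$. The embeddings $\tau$ are the maps $\gamma\mapsto\gamma g$ for $g\in G(\mathcal C)$, and all these points have the same type over $F(\mathcal C)$. This gives (ii).

Write $\theta_{\gamma g}=\phi_g\theta_\gamma$ for the corresponding conjugates of $\theta$. By the above, $\phi_g$ is defined over $C_{E(g)}=C(g)$. Replacing $\gamma$ by $\gamma g_1$ gives $\phi_{g_1g_2}=\phi_{g_2}\phi_{g_1}$. Thus $g\mapsto\phi_g^{-1}$ is a rational action of $G$ on $Z$. It is faithful by the definition of $E$.

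In characteristic zero, every rational action is birationally equivalent to a regular action on a smooth projective variety. This follows from Weil's regularisation theorem, equivariant completion and equivariant resolution; see [B]. Replace $Z$ by such a variety $X$.

Now $\sigma\omega=\rho(\sigma)^{-1}\omega$. So $\xi=\gamma\omega$ is $\Sigma$-fixed and lies in $X(K_0)$. Since $M(\xi)=\tilde K_0$, linear disjointness gives $F(\xi)=K_0$. This proves (i).

For (iii), extend the given embedding of $K_0$ to $K_0(\gamma)$, enlarging the target. The new copy of $\gamma$ has the same logarithmic derivative as the given copy, so the two differ by a constant right factor. ∎

By (iii) and faithfulness, $G(\mathcal C)$ is the binding group of $\operatorname{tp}(\xi/F)$. Taking $\Sigma$-invariants in (i) gives $C_K\cong C(X)^G$. By Rosenlicht's theorem on rational invariants, $C_K=C$ exactly when $X$ has a dense orbit.

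Identify $\tilde K_0$ with $M(X)$ using $\xi$, so that $\Sigma$ acts on coefficients. Call a divisor on $X_M$ *horizontal* if it equals $\gamma D$ for a divisor $D$ defined over $C$. We record three observations.

**(H1)** The nonzero constants of $\tilde K$ are the functions $\kappa(\omega)$ with $\kappa\in C(X)^\times$. The divisor of $\kappa(\omega)$ is $\gamma\operatorname{div}\kappa$, which is horizontal.

**(H2)** We have $\sigma(\gamma D)=\gamma\rho(\sigma)D$. Hence $\gamma D$ is defined over $F$ exactly when $G(C)$ fixes $D$. As $G$ is connected, this means that every component of $D$ is $G$-stable, and then $\gamma D=D$.

**(H3)** The derivation preserves every local ring of $X_M$. Indeed, for an affine open $U\subseteq X$, the coordinate ring of $\gamma U_M$ is generated over $M$ by constants $\omega_i$. If $X$ is a curve, a point is horizontal exactly when its maximal ideal is closed under the derivation, because $(\omega_i-\mu)'=-\mu'$ for $\mu\in M$.

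## 3. The obstruction to splitting

### Proof of Theorem 1

We prove (a) together with the integral statement
$$P(K)\cong I(K)/S(K).\tag{3}$$
Parts (b) and (c) then follow from (2). Recall that linear equivalence on a smooth projective variety is unaffected by extending the base field.

**Construction of $r_D$.** Let $D$ have invariant class. By the seesaw theorem on $G\times X$, we have $\gamma D\sim D$ on $X_M$. Choose $\eta_D\in M(X)^\times$ with
$$\operatorname{div}\eta_D=D-\gamma D.$$
For $\sigma\in\Sigma$ there is $\kappa\in C(X)^\times$ such that
$$\operatorname{div}(\sigma\eta_D/\eta_D)=\gamma\big(D-\rho(\sigma)D\big)=\gamma\operatorname{div}\kappa .$$
By (H1), $\sigma\eta_D/\eta_D\in M^\times\kappa(\omega)$. Therefore $\sigma\ell(\eta_D)-\ell(\eta_D)\in M$.

Choose $p\in X(F)$ at which $\ell(\eta_D)$ is regular. Then $\ell(\eta_D)-\ell(\eta_D)(p)$ is $\Sigma$-fixed, so it lies in $K_0$. The map $\ell:M^\times\to M$ is surjective. We may thus rescale $\eta_D$ by an element of $M^\times$ so that
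$$r_D:=\ell(\eta_D)\in K_0 .$$
In particular $r_D\in I(K)$.

Near any point of $X_M$ we have $\eta_D=\varepsilon t/\kappa(\omega)$. Here $\varepsilon$ is a unit, $t$ is a local equation for $D$, and $\kappa(\omega)$ is a local equation for $\gamma D$. So $r_D-\ell(t)=\ell(\varepsilon)$, which is regular by (H3). Two elements of $K_0$ with this property differ by a global regular function on $X_F$, hence by an element of $F$. This proves (a).

By uniqueness, $D\mapsto r_D$ is additive modulo $F$. If $D=\operatorname{div}\kappa$, we may take $r_D=\ell(\kappa(\xi))$. If $D$ is $G$-stable, we may take $\eta_D=1$. We thus obtain a homomorphism $P(K)\to I(K)/S(K)$.

**Injectivity.** Suppose $r_D=e+\ell(h)$ with $e\in F$ and $h\in K^\times$. Choose $\mu\in M^\times$ with $\ell(\mu)=e$. Then $\eta_D=\mu h\,\kappa(\omega)$ for some $\kappa\in C(X)^\times$. In particular $h\in K\cap\tilde K_0=K_0$. Taking divisors gives
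$$\gamma(D+\operatorname{div}\kappa)=D-\operatorname{div}h .$$
The right side is defined over $F$. By (H2), every component of $D+\operatorname{div}\kappa$ is $G$-stable. So $D$ is zero in $P(K)$.

**Surjectivity.** Let $r=\ell(\eta)\in K$ with $\eta\in\tilde K^\times$. Every $\sigma\eta/\eta$ is constant, hence lies in $\tilde K_0$. By Lemma 2.2(b), after changing $r$ by an element of $\ell(K^\times)$ we may assume $\eta\in\tilde K_0$. Write
$$\operatorname{div}\eta=A-\gamma D,$$
where $D$ is defined over $C$ and $A$ has no horizontal component.

The divisor of $\sigma\eta/\eta$ is horizontal, and $\Sigma$ permutes the horizontal prime divisors. Hence $\sigma A=A$ for all $\sigma$, and $A$ is defined over $F$.

Applying $\sigma$ to $A\sim\gamma D$ gives $D\sim\rho(\sigma)D$. Since $\rho$ is surjective, the class of $D$ is invariant. Therefore $A\sim\gamma D\sim D$, and $A-D=\operatorname{div}h$ for some $h\in K_0^\times$. The function $\eta/(h\eta_D)$ has zero divisor, so it lies in $M^\times$. Consequently
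$$r-\ell(h)-r_D\in M\cap K=F .$$
This proves (3). ∎

### Proof of Corollary 2

We use four known results.

1. If $G$ is connected and linear, every line bundle on $X$ has a $G$-linearisable positive power.
2. For such $G$, the group $\operatorname{Pic}(G)$ is finite, and the following sequence is exact:
$$\operatorname{Hom}(G,\mathbb G_m)\to\operatorname{Hom}(H,\mathbb G_m)\to\operatorname{Pic}(G/H)\to\operatorname{Pic}(G).$$
3. For a faithful action of a connected group, the kernel of the induced homomorphism $G\to\operatorname{Alb}(X)$ is linear.
4. A nonzero abelian variety over an algebraically closed field of characteristic zero has infinite rank.

For 1 and 2 see [KKLV] and [KKV]. Result 3 is the Nishi–Matsumura theorem [Ma], and 4 is due to Frey and Jarden [FJ].

(a) Let $D$ be effective, and choose $n\geq1$ with $\mathcal O(nD)$ linearised. By the Lie–Kolchin theorem, $H^0(X,\mathcal O(nD))$ contains a $G$-eigenvector. Its divisor is $G$-stable. Since effective divisors generate the Picard group, $P(K)\otimes\mathbb Q=0$.

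(b) If $K/F$ is purely transcendental, then $X_F$ is unirational. So $\operatorname{Alb}(X)=0$, and $G$ is linear by 3.

Suppose $K_r$ is almost internal. By Theorem 1 and result 1, we can write $kr=\ell(h)+r_{D_1}-r_{D_2}$, where $D_1,D_2$ are effective with invariant classes. Here $e$ has been absorbed into $r_{D_1}$. Choose $w_2\neq0$ with $\ell(w_2)=r_{D_2}$, and put $w_1=u^kw_2/h$. Then $\ell(w_i)=\ell(\eta_{D_i})$ for suitably scaled $\eta_{D_i}$.

The function $\eta_{D_i}$ lies in $H^0(X_M,\mathcal O(\gamma D_i))$. This space is spanned over $M$ by finitely many constants, so it is closed under the derivation. Hence the elements
$$w_i^{(j)}/w_i=\eta_{D_i}^{(j)}/\eta_{D_i}\in K\qquad(j\geq0)$$
are linearly dependent over $M$, and therefore over $F$. This gives the required equation for $w_i$.

The converse holds because solutions of linear equations over $F$ generate internal fields.

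(c) The $G$-stable prime divisors are the finitely many divisorial components of the complement of $G/H$. If $G$ is linear, result 1 gives $P(K)\otimes\mathbb Q=\operatorname{Pic}(G/H)\otimes\mathbb Q$, and result 2 applies.

If $G$ is not linear, then $\operatorname{Pic}^0(X)\ne0$ by 3. The connected group $G$ acts trivially on this abelian variety. By 4, $P(K)$ has infinite rank. ∎

## 4. Equations of order one

**Lemma 4.1.** *Let $z$ be a Riccati element satisfying (1), and let $K$ be a finite extension of $F(z)$. Then*
$$I(K)=S(K)+\mathbb Z\,az .$$
*If $z$ is reducible, then $az\in S(K)$. Otherwise no nonzero integer multiple of $az$ lies in $S(K)$.*

*Proof.* The field $F(z)$ is internal, because the cross-ratio of $z$ with three solutions of (1) in $M$ is constant. Thus $F(z)\subseteq K_0$.

First suppose $K_0=F(z)$, so that $X=\mathbb P^1$. By (H3), a finite point $z=\alpha$ is horizontal exactly when $\alpha$ solves (1). The point $z=\infty$ is horizontal exactly when $a=0$. By (H2), $G$ has a fixed point exactly when $z$ is reducible. So $P(K)=0$ if $z$ is reducible, and $P(K)=\mathbb Z$ otherwise.

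The function $-az$ is regular at finite points, and $-az-\ell(1/z)=b+c/z$ is regular at $z=\infty$. Choose $p\in X(C)$ and $h\in K_0^\times$ with $\operatorname{div}h=(z=\infty)-p$. Theorem 1(a) gives $r_p\equiv-az-\ell(h)$ modulo $F$. The lemma now follows from (3).

Now suppose $K_0\neq F(z)$. By Riemann–Hurwitz, the map $z:X_F\to\mathbb P^1_F$ ramifies at some $F$-point. Let $s$ and $t$ be local parameters at this point and at its image. Then $t=\varepsilon s^n$, with $\varepsilon$ a unit and $n\geq2$.

By (H3), $t'$ vanishes at the branch point. That point is therefore horizontal, so $z$ is reducible. By the first case, $az\in S(F(z))\subseteq S(K)$.

Moreover $n\ell(s)=\ell(t)-\ell(\varepsilon)$ is regular. So the ramification point is horizontal too, and (H2) shows that it is a $G$-fixed point. If $X=\mathbb P^1$, this point generates $\operatorname{Pic}(X)$. If $X$ has positive genus, a connected group of automorphisms with a fixed point is trivial. In both cases $P(K)=0$, and (3) gives $I(K)=S(K)$. ∎

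**Proof of Theorem 3.** If the system is almost internal, then so is $K=F(x)$. By Lüroth's theorem, $K_0=F(z)$ for some $z\notin F$. By (H3), $z'$ is a polynomial in $z$, and $(1/z)'=-z'/z^2$ is regular at infinity. Hence $z$ is a Riccati element. All the assertions now follow from (2) and Lemma 4.1, which applies to any Riccati element of $K$. ∎

**Proof of Corollary 4.** Here $K_0=F(x)$, so the preceding argument allows us to take $z=x$. For $h\in F(x)^\times$, let $\deg h$ be the order of its pole at infinity. Then $\ell(h)=(\deg h)\,ax+O(1)$ at infinity. So $kx=e+\ell(h)+max$ forces $k=a(\deg h+m)$, and $a\in\mathbb Q^\times$.

Conversely, if $a=k/m$ with $k\geq1$ and $m\neq0$, then $kx=max$. Apply Theorem 3. ∎

**Examples.** Let $F=\mathbb C(t)^{\rm alg}$ with $t'=1$. The equation $x'=t-x^2$ has no solution in $F$, since the Airy equation has Galois group $\mathrm{SL}_2$. Its pullback is almost internal and does not split. The pullback of $x'=t-\sqrt2\,x^2$ is not almost internal.

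For an example of order two, let $z_1,z_2,z_3$ be independent generic solutions of $z'=t-z^2$. Put $r=z_2-z_1$ and $K=F(z_1,z_2)=F(r,r')$. Here $G=\mathrm{PGL}_2$ acts diagonally on $X=\mathbb P^1\times\mathbb P^1$, so $P(K)=\mathbb Z^2/\mathbb Z(1,1)$. The class of $r$ is $(-1,1)$, so $K_r$ does not split.

Nevertheless $u=(z_3-z_1)/(z_3-z_2)$ satisfies $\ell(u)=r$. Thus $K_r=K(z_3)$ is the free compositum of $K$ with an internal field. So the additional hypothesis in [EJ1, Theorem B], under which such a decomposition implies splitting in our sense, cannot be removed.

## 5. The other generalised Schwarzians

The remaining connected groups acting faithfully and transitively on curves are $\mathbb G_a$, elliptic curves, the affine group and $\mathrm{PGL}_2$.

Let $K=F(x)$ with $x'=f(x)$. No pullback is almost internal unless $K$ is, so assume that $K$ is almost internal. Choose $z$ with $K_0=F(z)$; equivalently, $z$ is a Riccati element of least degree in $x$. After a Möbius transformation over $F$, one of the following holds:

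* **Case I:** $z'=bz+c$.
* **Case II:** $z'=q-z^2$, and this equation has no solution in $F$.

Throughout this section $e\in F$ and $m\in\mathbb Z$, **with $m=0$ in Case I**.

In Case I, let $T(e,0)$ consist of the functions in $F(z)$ whose finite poles $\alpha$ all satisfy $\alpha'=b\alpha+c$. In Case II, put
$$T(e,m)=\begin{cases}F&m\geq0,\\ \{t\in F:t'+et=0\}&m=-2,\\ \{0\}&\text{otherwise.}\end{cases}$$

**Theorem 5.** *Let $r\in K$. For each equation below, the field generated over $K$ by a generic solution is almost internal over $F$ if and only if the stated condition holds.*

(a) *For $y'=r$: we have $r=w'+t$ with $w\in K$ and $t\in T(0,0)$.*

(b) *For $Y'Y^{-1}=r$ on an elliptic curve over $C$, with its Lie algebra trivialised over $C$: we have $r\in F$.*

(c) *For $y''/y'=r$: at least one of the following holds.*

* (c1) *$r$ satisfies the criterion of Theorem 3, and $w'+rw=1$ has a solution in $K$.*
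* (c2) *For some $e,m$, some $w\in K$ and some $t\in T(e,m)$, the element $s=w'+(e+mz)w+t$ is nonzero and $r=e+mz+\ell(s)$.*

(d) *For $(y''/y')'-\tfrac12(y''/y')^2=r$: the condition depends on the solutions in $K^{\rm alg}$ of*
$$v'+v^2+r/2=0.\tag{4}$$

* *If there are two distinct solutions $v_1,v_2$, the condition is that $k(v_1-v_2)=e+mz+\ell(h)$ for some $k\geq1$, some $e,m$ and some $h\in K(v_1,v_2)^\times$.*
* *If there is exactly one solution $v$, then $v\in K$, and the condition is (c) with $-2v$ in place of $r$.*
* *If there is no solution, the condition is that some Möbius substitution in $v$, with coefficients in $K$, transforms (4) into a Riccati equation with coefficients in $F$.*

The question in [JM] is the case $r=x$. The case division in (d) follows Kovacic [Ko]. We first solve an integration problem.

**Lemma 5.1.** *Put $\nabla w=w'+(e+mz)w$. Then $K\cap\nabla\tilde K=\nabla K+T(e,m)$.*

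*Proof.* Choose $\mu\in M^\times$ with $\ell(\mu)=e$. We choose a constant coordinate $\omega$ and an integrating factor $\eta$ as follows.

In Case I, write $z=z_0+z_1\omega$ with $z_0,z_1\in M$ and $\omega$ constant. Put $\eta=\mu$.

In Case II, choose solutions $\psi_1,\psi_2\in M$ of $\psi''=q\psi$ such that $\tau=\psi_2/\psi_1$ satisfies $\tau'=\psi_1^{-2}$. The element
$$\omega=-\frac{\psi_2'-z\psi_2}{\psi_1'-z\psi_1}$$
is constant. We have $z=\ell(\psi)$, where
$$\psi=\psi_1(\omega+\tau)=\frac1{\psi_1\,(z-\ell(\psi_1))}.$$
Put $\eta=\mu\psi^m$.

In both cases $M(z)=M(\omega)$ and $\nabla w=(\eta w)'/\eta$. So the kernel of $\nabla$ on $\tilde K$ is $C(\omega)\eta^{-1}$. As functions of $z$, its elements have finite poles only at horizontal points.

*The inclusion $\supseteq$.* The derivation is surjective on $M$, hence on $M\otimes_CC(\omega)$. In Case I, and in Case II with $m\geq0$, this ring contains $t\eta$ for every $t\in T(e,m)$. If $m=-2$, then $t\mu\in C$ and $t\eta=(-t\mu\psi_1/\psi)'$.

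*The inclusion $\subseteq$.* Let $s=\nabla w\in K$ with $w\in\tilde K$. We may change $w$ by elements of $K$. Note that $\sigma w-w\in\ker\nabla\subseteq M(z)$ for all $\sigma\in\Sigma$.

Let $\operatorname{tr}:\tilde K\to M(z)$ be the trace divided by the degree. Then $w-\operatorname{tr}w$ is $\Sigma$-fixed, so it lies in $K$. Subtracting it, we may assume $w\in M(z)$ and $s\in F(z)$.

The sum of the partial fractions of $w$ at finite nonhorizontal points is also $\Sigma$-fixed. Subtract it. Now all finite poles of $w$, and hence of $s$, are horizontal. In Case I this says that $s\in T(e,0)$.

In Case II there are no horizontal $F$-points, so $s\in F[z]$. Expanding at $z=\infty$, we have
$$\nabla\big(pz^j+O(z^{j-1})\big)=(m-j)pz^{j+1}+O(z^j)\qquad(p\in M^\times).$$
Thus no element of $\nabla M(z)$ has degree $m+1$. If $d=\deg s\geq1$, it follows that $d-1\neq m$. We can then lower the degree of $s$ by subtracting $\nabla(pz^{d-1})$ for a suitable $p\in F$. So we may assume $s\in F$. This settles the case $m\geq0$.

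Suppose $m=-n<0$ and $s\ne0$. Let $\partial g=\psi_1^2g'$, so that $\partial(\omega+\tau)=1$. Then
$$\partial(\eta w)=p\,(\omega+\tau)^{-n},\qquad p=s\mu\psi_1^{2-n}\in M^\times .$$
Expand $\eta w=\sum_jb_j(\omega+\tau)^{-j}$ at $\omega=-\tau$, with $b_j\in M$. The derivation $\partial$ raises the order of any pole there by one, so $b_j=0$ for $j\geq n$. Comparing coefficients gives
$$p=-(n-1)b_{n-1},\qquad \partial b_j=(j-1)b_{j-1}\quad(1\leq j\leq n-1).$$
Hence $n\geq2$ and $\partial^{\,n-1}p=0$. So $p\in C[\tau]$ has degree at most $n-2$. Equivalently, $s\mu=\Psi(\psi_1,\psi_2)$ for a nonzero binary form $\Psi$ over $C$ of degree $n-2$. This form is unique, since $\tau$ is transcendental over $C$.

The group $\Sigma$ acts linearly on $C\psi_1+C\psi_2$ and multiplies $s\mu$ by constants. It therefore permutes the linear factors $\varphi$ of $\Psi(\psi_1,\psi_2)$ up to scalars. For any such factor, $\ell(\varphi)$ has finite $\Sigma$-orbit, and so lies in $F$. But $\ell(\varphi)$ solves $z'=q-z^2$, contrary to Case II. So there are no linear factors, and $n=2$. Then $s\mu\in C$, which says that $s'+es=0$. ∎

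### Proof of Theorem 5

**(a)** By Lemma 2.1 and taking traces, the condition is that $r$ have a primitive in $\tilde K$. Apply Lemma 5.1 with $e=m=0$.

**(b)** Let $\mathcal E$ be the elliptic curve. Given a solution in $\mathcal E(\tilde K^{\rm alg})$, the sum of its conjugates is a point of $\mathcal E(M(x))=\mathcal E(M)$. This point has logarithmic derivative $kr$ for some $k\geq1$. So $r\in M\cap K=F$. Conversely, if $r\in F$ the equation has a solution over $M$.

**(c)** Apply Lemma 2.1 to the affine group, with
$$Y=\begin{pmatrix}y'&0\\y&1\end{pmatrix},\qquad \alpha=\begin{pmatrix}r&0\\1&0\end{pmatrix}.$$
In the coordinates $u=y'$ and $w=y/y'$, the equations become $u'=ru$ and $w'+rw=1$. Taking traces in the second, we see that the field is almost internal exactly when $K_r$ is almost internal and $w'+rw=1$ has a solution in $\tilde K$. In particular (c1) is sufficient.

If $r\notin I(K)$, the homogeneous equation $w'+rw=0$ has no nonzero solution in $\tilde K$. A solution of $w'+rw=1$ in $\tilde K$ is then unique, hence $\Sigma$-fixed. So (c1) is necessary in this case.

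By Lemma 4.1, $r\in I(K)$ exactly when $r=e+mz+\ell(s)$ for some $e,m$ and $s\in K^\times$. For any such expression, $\nabla(sw)=s(w'+rw)$. So solvability in $\tilde K$ means that $s\in\nabla\tilde K$. By Lemma 5.1 this is (c2).

**(d)** For a solution $y$, the element $v=-y''/(2y')$ solves (4). The point
$$Y=\begin{bmatrix}1&y\\v&y'+vy\end{bmatrix}\in\mathrm{PGL}_2\quad\text{satisfies}\quad Y'Y^{-1}=\alpha:=\begin{pmatrix}0&1\\-r/2&0\end{pmatrix}.$$
For generic $y$, it is a generic point of $\mathrm{PGL}_2$, and the field in question is $L=K(Y)$. By Lemma 2.1, $L$ is almost internal exactly when
$$\varphi''+\tfrac r2\varphi=0\ \text{ has a basis of solutions in }\tilde K^{\rm alg}.\tag{5}$$

Suppose (5) holds and $v\in K^{\rm alg}$ solves (4). Some solution $\varphi$ has $\varphi'-v\varphi\neq0$, and this element has logarithmic derivative $-v$. So $v$ is a logarithmic derivative in $\tilde K^{\rm alg}$. Conversely, any $\varphi\ne0$ with $\ell(\varphi)=v$ solves the linear equation.

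*Two distinct solutions.* By these remarks, (5) holds exactly when $v_1$ and $v_2$ are both logarithmic derivatives in $\tilde K^{\rm alg}$. Since $v_1+v_2=-\ell(v_1-v_2)$, this holds exactly when $v_1-v_2$ is one. Take norms and apply Lemma 4.1 to $K(v_1,v_2)$.

*Exactly one solution.* By uniqueness, $v\in K$. If (5) holds, choose a basis with $\ell(\varphi_1)=v$. Then $y=\varphi_2/\varphi_1$ satisfies $y''/y'=-2v$. Conversely, any solution of $y''/y'=-2v$ solves the Schwarzian equation. Lemma 2.1 therefore reduces this case to (c).

*No solution.* Möbius substitutions in (4) correspond to gauge transformations of $\alpha$. So the stated condition says that $\alpha$ is gauge equivalent, under $\mathrm{PGL}_2(K)$, to some $\beta\in\mathfrak{sl}_2(F)$. This is sufficient, because the equation for $\beta$ has a solution over $M$.

Conversely, suppose $L$ is almost internal. Put $\bar K=K^{\rm alg}$ and $C_1=C_{\bar K}$. The Galois group of the linear equation over $\bar K$ is connected. It fixes no line, since (4) has no solution in $\bar K$. It is therefore $\mathrm{SL}_2$. Hence $\bar K(Y)/\bar K$ has no new constants and has Galois group $\mathrm{PGL}_2(C_1)$.

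Apply Proposition 2.3 to $L$, obtaining a group $G$ and a point $\gamma$. Embed $F(\gamma)$ over $F$ in a differential closure of $\bar K(Y)$. By Proposition 2.3(iii), $L_0\subseteq\bar K(\gamma)$. So $Y$ is algebraic over $\bar K(\gamma)$.

The extension $\bar K(\gamma,Y)/\bar K$ is strongly normal. Its Galois group is a connected subgroup $\Delta$ of $(G\times\mathrm{PGL}_2)_{C_1}$, acting by right multiplication. The second projection is surjective. The kernel of the first is thus a finite normal subgroup of $\mathrm{PGL}_2$, so it is trivial. Hence $\Delta$ is the graph of a surjection
$$\pi:H\to\mathrm{PGL}_2,$$
where $H\subseteq G_{C_1}$ is connected. Since $\operatorname{trdeg}(K/F)=1$, we have $\dim H\geq\dim G-1$.

We claim that, up to conjugation in $\mathrm{PGL}_2(C_1)$, the map $\pi$ extends to a homomorphism on $G$ defined over $C$. The quotient of $G$ by its centre is linear. So $G$ has a solvable normal subgroup $R$ such that $G/R=G_1\times\dots\times G_n$ is a product of simple adjoint groups over $C$. The map $\pi$ kills $H\cap R$, and so factors through the image $\bar H$ of $H$ in this product.

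Either $\bar H$ is the whole product, or its coset space is a curve. The only nontrivial connected semisimple group acting faithfully on a curve is $\mathrm{PGL}_2$. In the second case, therefore, $\bar H$ is obtained by replacing one factor $\mathrm{PGL}_2$ by a Borel subgroup.

In either case, the factors of $\bar H$ have commuting normal images under $\pi$. So exactly one has nontrivial image. It is one of the simple factors $G_i$, and it maps isomorphically onto $\mathrm{PGL}_2$. Since $C$ is algebraically closed, $G_i\cong\mathrm{PGL}_2$ over $C$. All automorphisms of the algebraic group $\mathrm{PGL}_2$ are inner, so the claim follows.

Multiplying $Y$ on the right by a constant, we may now assume that $\pi:G\to\mathrm{PGL}_2$ is defined over $C$. Then $Q=Y\pi(\gamma)^{-1}$ is $\Delta$-fixed, so it lies in $\mathrm{PGL}_2(\bar K)$. It is a gauge transformation from
$$\beta=d\pi(\gamma'\gamma^{-1})\in\mathfrak{sl}_2(F)$$
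to $\alpha$.

Any conjugate $Q_1$ of $Q$ over $K$ has the same property. So $Q_1\pi(\gamma)=Yg$ for some $g\in\mathrm{PGL}_2(C_1)$. Applying $\Delta$ shows that $g$ commutes with $\pi(H)=\mathrm{PGL}_2$. Hence $g=1$ and $Q_1=Q$. Thus $Q\in\mathrm{PGL}_2(K)$, as required. ∎
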